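\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Contraction-critical graphs are $(4/5-o(1))k$-connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is conjectured that every noncomplete $k$-contraction-critical graph is $k$-connected. This has been known for $k\le 7$ since 1968, while the best general lower bound in the literature is $k/8$. We prove the conjecture for $k=8$, and we show that these graphs are $(4/5-o(1))k$-connected. The constant cannot exceed $1$. Along the way we prove that, for large $k$, every $(2+\varepsilon)k$-connected graph on at least $C(\varepsilon)k$ vertices is $k$-linked.
\end{abstract}
\maketitle

\section{Introduction}

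Hadwiger~\cite{H43} conjectured that chromatic number $k$ forces a $K_k$-minor. This is true for $k\le6$~\cite{RST93}, but counterexamples for large $k$ were recently found~\cite{O26}. The least $k$ for which it fails is unknown.

A graph is \emph{$k$-contraction-critical} if it has chromatic number $k$ and all its proper minors are $(k-1)$-colorable. The noncomplete ones are the minor-minimal counterexamples to Hadwiger's conjecture. Let $h(k)$ be their least connectivity, with $h(k)=\infty$ if there are none. Dirac~\cite{D60} proved $h(k)\ge5$ for $k\ge5$, and Mader went two steps further.

\begin{theorem}[Mader~\cite{M68}]\label{mader}
We have $h(6)\ge6$, and $h(k)\ge7$ for all $k\ge7$.
\end{theorem}

Kawarabayashi~\cite{K07} proved $h(k)\ge2k/27$. Kawarabayashi and Yu~\cite{KY26} proved $h(k)\ge k/8$, repairing and improving their earlier bound $k/9$. Lafferty, Liu, Rolek and Yu~\cite{LLRY} showed that $h(k)\ge8,9,10$ for $k\ge17,29,41$, respectively. They state the following conjecture, and regard even $k/2$ as beyond the reach of the earlier proofs.

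\begin{conjecture}[\cite{LLRY}]\label{conj}
For every $k$ we have $h(k)\ge k$.
\end{conjecture}

We do not settle the conjecture in full. Our first result gives four fifths of it, and shows that it would be sharp up to an additive constant. Our second proves its first open case.

\begin{theorem}\label{main}
As $k\to\infty$, we have $(4/5-o(1))k\le h(k)\le k+O(1)$.
\end{theorem}

\begin{theorem}\label{eight}
For every $k\ge8$, every noncomplete $k$-contraction-critical graph is $8$-connected.
\end{theorem}

A pair $(G,S)$ with $S\subseteq V(G)$ is \emph{knitted} if, for every partition of $S$, the parts extend to disjoint connected subgraphs. A graph is \emph{$\ell$-knitted} if this holds whenever $|S|=\ell$. Thus $2k$-knitted graphs are $k$-linked. Thomas and Wollan~\cite{TW05} proved that $10k$-connected graphs are $k$-linked, and $8\ell$-connected graphs are $\ell$-knitted~\cite{KY26}. We obtain the optimal constant once the order exceeds a linear threshold.

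\begin{theorem}\label{linked}
For every $\varepsilon>0$ there is $C$ such that, for all large $\ell$, every $(1+\varepsilon)\ell$-connected graph on at least $C\ell$ vertices is $\ell$-knitted.
\end{theorem}

As in~\cite{K07,KY26,LLRY}, we prove Theorem~\ref{main} by showing that both sides of a minimum separator are knitted. Those papers deduce this from edge density. We show instead that a side which is not knitted contains a set of $O(k)$ vertices whose boundary is only slightly larger than the separator. An optimal partial knit of that set leaves only a sparse remainder uncovered. We can then contract the partial knit, color the minor, and extend the coloring.

Several ideas come from earlier work. Covering a graph by connected pieces of small chromatic number is the approach of Reed and Seymour~\cite{RS98}, and our way of contracting the pieces resembles~\cite[Lemma~3]{KM} on matchable anticliques. The rerouting in Section~\ref{sec:small} is in the spirit of Pym's linkage theorem~\cite{P69}. Section~\ref{sec:large} uses ball growing~\cite{PRS}, vertex sampling~\cite{CG}, and the assembly of minors from small dense subgraphs~\cite{NPS}. Its cases resemble those arising for very large graphs in~\cite{BKMM,FK}. Theorem~\ref{eight} refines Mader's recoloring argument, as presented in~\cite{LLRY}, and uses a theorem of Kriesell and Mohr~\cite{KM}.

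Section~\ref{sec:outline} derives Theorems~\ref{main} and~\ref{linked} from two results, which are proved in Sections~\ref{sec:small} and~\ref{sec:large}. Section~\ref{sec:eight} proves Theorem~\ref{eight} and can be read independently. Two technical claims are proved in the appendices.

\section{Proof of Theorem~\ref{main} and Theorem~\ref{linked} (with deferred proofs)}\label{sec:outline}

For a vertex set $Y$, let $N(Y)$ be its set of neighbors outside $Y$, let $N[Y]=Y\cup N(Y)$, and let $d(Y)=|N(Y)|$. An $A$--$B$ path meets $A$ only in its first vertex and $B$ only in its last. We omit roundings that do not matter.

For a pair $(G,S)$, we call the vertices of $S$ \emph{terminals} and write $s=|S|$ and $X=V(G)-S$. The pair is \emph{well connected} if $d(Y)\ge s$ for every nonempty $Y\subseteq X$. Menger's theorem then gives $s$ disjoint paths from $S$ to any set of at least $s$ vertices. We often use Mader's theorem~\cite{M72} that average degree at least $4\ell$ forces an $\ell$-connected subgraph.

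\begin{lemma}\label{dense}
If $(G,S)$ is well connected and $G$ has a minor of average degree at least $20s$, then $(G,S)$ is knitted. In particular, $20\ell$-connected graphs are $\ell$-knitted.
\end{lemma}

\begin{proof}
Assume $s\ge2$. We use two lemmas of Bollob\'as and Thomason~\cite{BT96}; see also~\cite[Lemmas~3.2 and~3.3]{NPS}. The first gives a minor on some number $p$ of vertices, each with at most $b=\lfloor(p-3s)/2\rfloor$ non-neighbors. The second says that an $s$-connected graph with such a minor has disjoint connected sets $D_1,\dots,D_{p-\lfloor s/2\rfloor}$ with the following property: each of the first $s$ contains a terminal and is adjacent to all but $b$ of the $D_j$ with $j>s$.

Making $S$ a clique makes $G$ $s$-connected, and this conclusion uses no added edge. Any two of $D_1,\dots,D_s$ have at least $s$ common neighbors among the other sets. So any partition can be knitted greedily.
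\end{proof}

\begin{theorem}\label{small}
Let $0<\rho<1/2$ and $K\ge1$, and let $r$ be large. Let $G$ be $(r+1)$-contraction-critical, let $X\subseteq V(G)$ with $1\le|X|\le Kr$, and put $S=N(X)$ and $s=|S|$. Suppose that $5s/4\le(1-3\rho)r$ and
\begin{equation}\label{expand}
d(Y)\ge s+\rho|X-Y|\qquad\text{for every nonempty }Y\subseteq X.
\end{equation}
Then $(G[X\cup S],S)$ is knitted.
\end{theorem}

\begin{theorem}\label{large}
For every $\delta>0$ there is $K\ge1$ such that the following holds for large $r$. If $(G,S)$ is well connected but not knitted, $s\le r$ and $X\ne\emptyset$, then some nonempty $Y\subseteq X$ has $|Y|\le Kr$ and $d(Y)\le s+3\delta r$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a small $\delta>0$, take $K$ from Theorem~\ref{large}, and put $\rho=\delta/K$ and $r=k-1$. Suppose that a $k$-contraction-critical graph $G$ has a minimum separator $S$ with $s\le(4/5-10\delta)r$. Write $G=G_1\cup G_2$, where $G_1\cap G_2=G[S]$ and neither $G_i$ equals $G[S]$. Both pairs $(G_i,S)$ are well connected.

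Suppose $(G_i,S)$ is not knitted, and take $Y$ from Theorem~\ref{large}. Choose a nonempty $X'\subseteq Y$ minimizing $d(X')+\rho|X'|$. Then $s\le d(X')\le s+4\delta r$, and $X'$ satisfies the hypotheses of Theorem~\ref{small}. So $(G[N[X']],N(X'))$ is knitted. Adding $s$ disjoint $S$--$N(X')$ paths shows that $(G_i,S)$ is knitted after all.

Partition $S$ into $\chi(G[S])$ independent sets; these are pairwise adjacent. Knit this partition in $G_2$, contract the knit, and delete the rest of $G_2$. An $r$-coloring of this minor gives an $r$-coloring of $G_1$ that induces exactly the chosen partition of $S$. Symmetrically, $G_2$ has such a coloring. The two combine to $r$-color $G$, a contradiction.

For the upper bound, let $G$ be noncomplete and $k$-contraction-critical, and add a vertex $z$ adjacent to all others. The new graph is $(k+1)$-contraction-critical. Indeed, after deleting an edge $zv$, we can color $G-v$ with $k-1$ colors and give $z,v$ one further color. Every other proper minor is a minor of $G$, or becomes a proper minor of $G$ when one vertex is deleted. Hence $h(k+1)\le h(k)+1$. By~\cite{O26}, some $h(k)$ is finite.
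\end{proof}

\begin{proof}[Proof of Theorem~\ref{linked}]
Apply Theorem~\ref{large} with $r=s=\ell$ and $\delta=\varepsilon/4$. If $C>K+1+\varepsilon$, the set $N(Y)$ would be a separator of size less than $(1+\varepsilon)\ell$.
\end{proof}

\section{Proof of Theorem~\ref{eight}}\label{sec:eight}

In a proper coloring, an \emph{$(i,j)$-chain} is a component of the subgraph induced by colors $i$ and $j$. To \emph{swap} it is to exchange these colors on it.

\begin{theorem}[Mader~\cite{M68}]\label{mader3}
If $G$ is $(r+1)$-contraction-critical, $|S|\le r$ and $\alpha(G[S])\ge|S|-3$, then $G-S$ is connected.
\end{theorem}

\begin{theorem}[Kriesell and Mohr~\cite{KM}]\label{km}
Let $v_1,\dots,v_p$, where $p\le5$, have colors $1,\dots,p$ in a proper coloring. Let $H$ be a graph on these vertices with at most six edges, such that $v_i,v_j$ lie in one $(i,j)$-chain whenever $v_iv_j\in E(H)$. Then there are disjoint connected sets $V_i\ni v_i$, using only these $p$ colors, with $V_i$ adjacent to $V_j$ whenever $v_iv_j\in E(H)$.
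\end{theorem}

Let $G$ be a counterexample to Theorem~\ref{eight}. All colorings use the colors $0,\dots,r-1$, where $r=k-1\ge7$. By Theorems~\ref{mader} and~\ref{mader3}, $G$ has a minimum separator $S$ with $|S|=7$ and $\alpha(G[S])\le3$. Let $G_1,G_2$ be its two sides.

We will choose disjoint connected sets in $G_1$ that cover $S$, each meeting $S$ in a nonempty independent set. Contract them and delete the rest of $G_1$. Coloring this proper minor gives a coloring $\psi$ of $G_2$. It assigns one color to the terminals of each chosen set, and different colors to adjacent sets. It suffices to color $G_1$ so as to induce the same partition of $S$ as $\psi$.

\medskip\noindent\textbf{Case 1: $\alpha(G[S])\le2$.}
We may assume that no coloring of $G_1$ uses seven colors on $S$, since both sides cannot have one. Color $G_1$ with as many colors on $S$ as possible. Assign to each two-vertex color class of $S$ a private color absent from $S$. By maximality, the class lies in one chain formed by its own color and its private color. Choose these chains.

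At most five vertices of $S$ remain. Join two of them in $H$ if they are nonadjacent but lie in one chain. Then $H$ is triangle-free, so it has at most six edges. Choose the sets given by Theorem~\ref{km}.

Each two-vertex class is also a class of $\psi$ on $S$. The other two-vertex classes of $\psi$ are disjoint nonadjacent pairs that are not edges of $H$. One swap for each such pair makes it monochromatic. These swaps use disjoint pairs of colors, so we are done.

\medskip\noindent\textbf{Case 2: $\alpha(G[S])=3$.}
Let $U\subseteq S$ be an independent triple and $W=S-U$. Every component of $G-S$ is adjacent to all of $S$. Contracting one together with $U$ shows that each side has a coloring in which $U$ is a color class of $S$. We may assume that no such coloring of $G_1$ uses four colors on $W$. Take one with as many colors on $W$ as possible, giving $U$ color $0$. Let $W_i$ be the class of $W$ with color $i$. It lies in one $(i,j)$-chain for every color $j$ absent from $S$.

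We will choose connected sets $C_i\supseteq W_i$, together with the components of $G_1-\bigcup C_i$ that meet $U$. Call the latter \emph{pieces}. Two colors may be exchanged on a piece if neither appears on its neighborhood.

If there are two classes $W_1,W_2$, they are adjacent. Let $C_1,C_2$ be their $(1,3)$- and $(2,4)$-chains. We match $\psi$ by exchanging $0$ with $1$, $2$, $5$ or $6$ on pieces as needed.

Otherwise there are three classes, and some two are adjacent. Number them so that $W_1$ is adjacent to $W_3$ and $|W_3|=1$. For $i=1,2$, let $K_i$ be the $(i,4)$-chain containing $W_i$. If $|W_i|=2$, let $C_i=K_i$. For the other index $j\in\{1,2\}$, let $C_j$ be the component of $K_j-K_i$ containing $W_j$.

Let $\Sigma$ be the subgraph induced by colors $0,5,6$. Let $C_3=W_3$ if $U$ lies in one component of $\Sigma$, and otherwise let $C_3$ be the $(3,5)$-chain containing $W_3$. Finally, if the $(2,3)$-chain containing $W_3$ meets $W_2$, add to $C_2$ the interior of a $C_2$--$C_3$ path in that chain. The colors on $C_1,C_2,C_3$ now lie in $\{1,4\}$, $\{2,3,4\}$, $\{3,5\}$, respectively.

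We first match $\psi$ on $W$. If $\psi(W_1)=\psi(W_2)$, then $C_1,C_2$ are nonadjacent, so $K_1,K_2$ are disjoint and nonadjacent; swap both. If $\psi(W_2)=\psi(W_3)$, the $(2,3)$-chain containing $W_3$ avoids $W_2$; swap it. At most one of these occurs, and neither changes $\Sigma$.

Suppose $\psi$ uses three colors on $U$ that are absent from $W$. Then there are three pieces. Hence the vertices of $U$ lie in different $(0,6)$-chains and do not all lie in one component of $\Sigma$. Some component of $\Sigma$ contains exactly one of them. Exchange $0$ and $5$ there, and swap the $(0,6)$-chain of a second vertex of $U$. This matches $\psi$.

Otherwise $\psi$ uses at most two such colors, and we represent them by $0$ and $6$, which appear on no $C_i$. It remains to treat pieces that share their $\psi$-color with part of $W$. That part has at most two vertices, so it is $W_1$, $W_2$, $W_2\cup W_3$ or $W_3$. The piece is nonadjacent to the corresponding sets $C_i$. In the first three cases, exchange $0$ with $1$, $2$, $2$, respectively, on the piece. In the last case $U$ does not lie in one piece, so $C_3$ is a $(3,5)$-chain. Swap it, and then exchange $0$ and $5$ on the pieces concerned. This matches $\psi$ and proves Theorem~\ref{eight}.\hfill$\square$

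\section{Coloring an optimal partial knit: a proof of Theorem~\ref{small}}\label{sec:small}

Constants in this section depend on $\rho$ and $K$. Put $\gamma=\rho^3$. Every vertex of $X$ has degree at least $r\ge s+\rho r$, so $|X|>\rho r$. Call a vertex \emph{rich} if it has at least $\rho^2r$ neighbors in $X$, and \emph{poor} otherwise. Only terminals can be poor.

\begin{lemma}\label{reroute}
Let $\mathcal K$ be a family of disjoint connected subsets of $X\cup S$. Suppose that at most $s+\gamma r/2$ of their vertices, including all of $S$, are designated as anchors, with $O(1)$ anchors in each member. Let $Z\subseteq X-\bigcup\mathcal K$ induce a $(\rho r/5)$-connected graph, and let $v$ be a rich anchor. Then we can modify the members, keeping them disjoint and connected and keeping their anchors, so that the member containing $v$ and every modified member meet $Z$. Only $O(1)$ vertices of $Z$ are used.
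\end{lemma}

\begin{proof}
Let $T\supseteq Z$ be the set of vertices with at least $\sqrt r$ neighbors in $Z$. Counting edges at $Z$ gives $|T|\ge r-o(r)$. Let $A=N(v)\cap X$. There are $s+\gamma r$ disjoint $T$--$(S\cup A)$ paths. Otherwise a smaller separator cuts off a nonempty subset of $X-A$, contrary to~\eqref{expand}.

We mark initial segments of these paths in rounds, until some path is fully marked. The \emph{tips} of a round are the first unmarked vertices of the paths at the start of that round. Mark a maximal set of tips, containing no anchor, subject to the following condition:
\begin{quote}
if a member $Q$ contains a marked vertex, then each of its anchors is joined by an unmarked path in $Q$ to an unmarked tip of this round.
\end{quote}
The empty set qualifies, by the preceding round.

For each tip $y$ left unmarked, maximality gives an anchor that has such a path, and all of whose such paths contain $y$. (If $y$ is an anchor, take $y$ itself.) Stopping a path at its first tip shows that distinct tips give distinct anchors. So each round marks at least $\gamma r/2$ vertices, and after $O(1)$ rounds some path $P$ is fully marked. It ends in $A$, since terminals are never marked.

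For each member $Q$ and each round $j$ that marks a vertex of $Q$, fix paths from its anchors as in the condition. Let $Q_j$ be their union. The \emph{routes} of $(Q,j)$ are the marked segments preceding the tips at which these paths end. They were marked before round $j$.

Select $P$. Whenever a selected path contains a vertex of $Q$ marked in round $j$, select $(Q,j)$ and its routes. This recursion has bounded depth and bounded branching. For each $Q$ that occurs, take the largest selected $j$ and replace $Q$ by $Q_j$ together with the routes of $(Q,j)$. Add $P$ to the member containing $v$.

The resulting sets are disjoint. Indeed, a vertex of $Q$ on a selected path was marked by round $j$, so it is not in $Q_j$. In particular, no retained tip lies on a selected path, so distinct retained routes, and $P$, lie on different paths.

Every component of a modified member meets $T$, and there are $O(1)$ such components. Give them distinct unused neighbors in $Z$. After $O(1)$ deletions, $G[Z]$ is still connected and has linear minimum degree, hence bounded diameter. So we can greedily reconnect each modified member through $Z$.
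\end{proof}

Suppose now that some partition of $S$ cannot be knitted in $G[X\cup S]$. We may assume its parts are independent: in each part keep one vertex from every component of the graph it induces, and make the other vertices singleton parts. Put $L=\lceil10/\gamma\rceil$. Divide each part of size at least $2L$ into a sequence of \emph{blocks} with sizes in $[L,2L)$. Every other part is a single block.

A \emph{partial knit} consists of:
\begin{itemize}
\item disjoint connected subsets of $X\cup S$ covering $S$, called members, each meeting exactly one block, such that every poor terminal in a block of size at least two lies in a member meeting $X$;
\item for some pairs of consecutive blocks, one edge, called a \emph{joint}, between a member of one block and a member of the other.
\end{itemize}

A partial knit exists, because the poor terminals can be matched into $X$. To see this, note that there are at least $|X|(s+\rho r-|X|)$ edges between $X$ and $S$. If more than $|X|$ terminals were poor, there would be at most $|X|(s-|X|)+\rho^2r^2$, which is fewer. Hall's condition now follows by applying~\eqref{expand} to the set of non-neighbors in $X$ of a set of poor terminals.

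Choose a partial knit minimizing the number of members minus the number of joints, and subject to that, the number of covered vertices. Distinct members of one block are nonadjacent, since otherwise they could be merged.

\begin{claim}\label{leftover}
The uncovered vertices induce a graph of chromatic number at most $\rho r+1$.
\end{claim}

\begin{proof}
Otherwise they contain a $\lfloor\rho r/4\rfloor$-connected set $Z$. Since the partition is not knitted, there are two members in the same block, or in consecutive blocks without a joint. They contain rich vertices $v,v'$. Take as anchors $v,v'$, the terminals, and the at most $2r/L$ ends of joints.

Apply Lemma~\ref{reroute} to $v$, and make one vertex of $Z$ in its member an anchor. Apply the lemma to $v'$ with the unused part of $Z$. Both members now meet $Z$, so a path through the remaining vertices of $Z$ makes them adjacent. We can merge them or add a joint, a contradiction.
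\end{proof}

Let the anchors now be just the terminals and the ends of joints. A member with one anchor is a terminal, possibly with one pendant vertex. In any other member, every non-cutvertex is an anchor. The leaves of a spanning tree are non-cutvertices, and some spanning tree contains all edges at any given vertex. Hence the maximum degree of such a member is at most its number of anchors.

\begin{claim}\label{piece}
Let $Q$ be a member with $n\ge2$ terminals and no end of a joint, and let $t$ be a non-cutvertex of $Q$. Then $Q$ has a proper $n$-coloring in which all terminals other than $t$ have color $1$.
\end{claim}

\begin{proof}
The same spanning-tree argument shows that $t$ has degree at most $n-1$. If a vertex has degree $n$, all terminals are leaves of its tree, so it reaches $t$ without passing through another terminal. Give the other terminals color $1$. Color the remaining components greedily, treating the one containing $t$ in order of decreasing distance from $t$.
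\end{proof}

We form a proper minor of $G$ by treating each member $Q$ as follows and deleting the remaining vertices of $X$. The vertices of the minor that contain terminals are its \emph{roots}. Fix an $r$-coloring of the minor. We extend it to $X$ using \emph{fresh} colors, which are absent from $S$ and different for different purposes. Let $n$ be the number of terminals in $Q$.
\begin{enumerate}[(i)]
\item If $Q$ contains an end of a joint, contract $Q$. Color $Q\cap X$ with $n+3$ fresh colors.
\item If $Q$ is as in Claim~\ref{piece} and $t$ has color $1$, contract $Q$. Class $1$ receives the color of the root, and the other $n-1$ classes receive fresh colors.
\item If $Q$ is as in Claim~\ref{piece} and $t$ has another color, say $2$, contract $Q-t$. Class $1$ receives the color of that root, and classes $3,\dots,n$ receive fresh colors. The vertices of class $2$ other than $t$ are \emph{postponed}.
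\item Otherwise $Q$ has one terminal, and its pendant vertex, if any, is postponed.
\end{enumerate}
The postponed vertices of one block form an independent set. If some root of that block shares its color with any other root, give this set one fresh color. Otherwise give each postponed vertex in (iii) the color of its $t$, and each one in (iv) the color of another root of its block. This is proper because distinct members of the block are nonadjacent. Finally, color the uncovered vertices with fresh colors.

Let $m$ be the number of roots, and let $j$ be the number of blocks whose postponed vertices needed a fresh color. These blocks have at least two terminals, so $j\le s/2$. At least $j$ roots share a color, so the roots use at most $m-j/2$ colors. Steps (i)--(iii) use at most $s-m+8r/L$ fresh colors. The number of colors on $X\cup S$ is therefore at most
\begin{equation}\label{count}
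(m-j/2)+(s-m+\gamma r)+j+(\rho r+1)\le 5s/4+3\rho r\le r.
\end{equation}
Since $N(X)=S$, we have $r$-colored $G$. This contradiction proves Theorem~\ref{small}.\hfill$\square$

\section{Finding a small side: a proof of Theorem~\ref{large}}\label{sec:large}

Assume $\delta\le1/10$, and put $\eta=\delta/100$ and $\theta=\eta r$. Constants may depend on $\delta$ and on the constants named in the claim at hand. Each claim is used for boundedly many values of its constants, all determined by $\delta$. We take $K$ and $r$ large in terms of all of them. By Lemma~\ref{dense}, $G$ has no minor of average degree at least $20r$.

We first find a region $D$ in which separators have size noticeably larger than $s$. If $D$ is large, the absence of dense minors produces a long narrow tube inside it. We then knit $S$ along the tube.

\subsection{A region with spare connectivity}

\begin{claim}\label{deep}
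There is a nonempty $D\subseteq X$ with $d(D)\le s+3\delta r$ such that $d(Y)>s+\delta r$ whenever $Y\subseteq X$ meets $D$ and $|D-Y|>2r$.
\end{claim}

\begin{proof}
Let $X_1$ be a smallest nonempty subset of $X$ with $d(X_1)\le s+\delta r$. Let $D$ be a smallest nonempty subset of $X_1$ with $d(D)\le s+3\delta r$. Suppose that $Y$ violates the claim, and put $Z=N(Y)$. Then $D\not\subseteq N[Y]$. Also $Y\not\subseteq N[X_1]$, since otherwise $|X_1-Y|\le|Y-X_1|\le2r$.

Put $a=|Z\cap N(X_1)|$ and $b=|Z\cap X_1|$. We have
\[2s\le d(Y-N[X_1])+d(Y\cup X_1)\le2(|Z|-b)+d(X_1)-a,\]
so $a+2b\le s+3\delta r$. Hence $d(D\cap Y)+d(D-N[Y])\le d(D)+a+2b\le2(s+3\delta r)$, contrary to the choice of $D$.
\end{proof}

We are done if $|D|\le Kr$, so assume otherwise. In particular, every vertex of $D$ has degree greater than $s+\delta r$. The next claim is proved in Appendix~\ref{app:star}.

\begin{claim}\label{star}
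For every $B\ge1$ there is $m$ such that the following hold for all disjoint $A,U\subseteq V(G)$ with $|A|\le Br$.
\begin{enumerate}[(a)]
\item At most $mr$ vertices of $X-A$ have at least $s+\delta r/8$ neighbors in $A$.
\item There are no $m$ disjoint sets $W\subseteq X-A-U$ such that $|W|\ge r/B$, $|N(W)-A-U|\le\theta$, and every nonempty subset of $W$ has at least $s+\delta r/2$ neighbors outside $U$.
\end{enumerate}
\end{claim}

\begin{claim}\label{degree}
Put $\beta=\delta/3$. For some constant $\Delta$, there is a subgraph $G_0$ of maximum degree at most $\Delta r$ in which every vertex of $D$ has degree at least $\beta r$.
\end{claim}

\begin{proof}
Let $A$ be any nonempty vertex set, and let $Y$ be the set of vertices of $D-A$ with at least $s+\delta r/2$ neighbors in $A$. We show that $|Y|=O(|A|)$.

Build a minor $H$ on $A$ by repeatedly contracting a vertex of $Y$ into a neighbor in $A$, as long as this creates at least $\delta r/10$ new edges in $A$. There are at most $100|A|/\delta$ contractions. Order $A$ so that each $x$ has a set $A_x$ of at most $20r$ later neighbors in $H$. If $y\in Y$ was not contracted and $x$ is one of its first $\delta r/10$ neighbors in $A$, then $y$ has at least $s+\delta r/8$ neighbors in $A_x$. By Claim~\ref{star}(a), each $x$ serves $O(r)$ vertices $y$. Thus $|Y|=O(|A|)$.

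So for some constant $c$ and every $A$, all but $c|A|$ vertices of $D$ have at least $\delta r/2$ neighbors outside $A$. By the max-flow min-cut theorem, each vertex of $D$ can choose $\lceil\beta r\rceil$ neighbors with no vertex chosen more than $cr$ times. The chosen edges form $G_0$.
\end{proof}

The next claim is proved in Appendix~\ref{app:sep}.

\begin{claim}\label{local}
\begin{enumerate}[(a)]
\item For every $\lambda\ge1$ there is $Y\subseteq D$ with $\lambda r\le|Y|=O(r)$ and $d(Y)\le|Y|/\lambda$.
\item There are $c_1,M_1>0$ such that every subgraph of $G_0$ of average degree at least $\beta r/5$ has a $c_1r$-connected subgraph on at most $M_1r$ vertices.
\end{enumerate}
\end{claim}

\subsection{Random subsets}
We write w.h.p.\ for ``with probability $1-o(1)$.'' We use Chernoff's bound for degrees and set sizes without comment.

\begin{claim}\label{sample}
Let $J\subseteq G$ and $R,S_0\subseteq V(J)$, with $|R|=O(r)$. Designate some vertices of $J$ as sampled. Keep each of them independently with constant probability $q$, and keep all other vertices. Then w.h.p.\ the following holds. Suppose the kept vertices are partitioned into $P,Z,Q$, with $|Z|=O(r)$, $P\cap S_0=\emptyset$, and no edge of $J$ between $P$ and $Q$. Then there are sets $P^*$ and $Q^*\supseteq S_0$ such that:
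\begin{enumerate}[(i)]
\item every vertex of $R$ with at least $r^{2/3}$ neighbors in $P\cap R$ lies in $P^*$, and likewise for $Q$;
\item $J$ has at most $|Z|/q^3+o(r)$ disjoint $P^*$--$Q^*$ paths with at most three sampled vertices each.
\end{enumerate}
We may also require $P^*$ to contain all neighbors of one prescribed vertex of $P\cap R$, and likewise for $Q^*$.
\end{claim}

\begin{proof}
For each pair of sets $P_0,Q_0\subseteq R$ of size at most $\sqrt r$, put $P^*=N_J[P_0]$ and $Q^*=N_J[Q_0]\cup S_0$, and fix a largest family of paths as in (ii). There are $\exp(O(\sqrt r\log r))$ pairs. So w.h.p.\ at least a $(q^3-o(1))$-fraction of every such family of size at least $r^{9/10}$ is kept.

Given $P,Z,Q$, a random choice provides $P_0\subseteq P\cap R$ and $Q_0\subseteq Q\cap R$ of size $O(r^{1/3}\log r)$ satisfying (i). Add the prescribed vertices. Every kept $P^*$--$Q^*$ path meets $Z$, which gives (ii).
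\end{proof}

\begin{claim}\label{slack}
Let $Y\subseteq D$ with $|N[Y]|=O(r)$. Let $U$ contain each vertex of a fixed subset of $N[Y]$ independently with probability $\eta$. Then w.h.p.\ every nonempty $W\subseteq Y-U$ has more than $s+\delta r/2$ neighbors outside $U$.
\end{claim}

\begin{proof}
Every vertex of $Y$ has at least $s+0.9\delta r$ neighbors outside $U$. If $W$ violates the claim, apply Claim~\ref{sample} with $J=G[N[Y]]$, $R=N[Y]$, $S_0=N(Y)$, $P=W$ and $Z=N(W)-U$. Then $P^*\cup Q^*=N[Y]$, and prescribing a vertex of $W$ gives $|P^*|>s+\delta r$. By Menger's theorem, a set $Z^*$ of at most $s+\delta r$ vertices separates $P^*$ from $Q^*$. The nonempty set $P^*-Z^*\subseteq Y$ contradicts Claim~\ref{deep}.
\end{proof}

\subsection{Splitting large sets}
For $Y\subseteq D$, let $J(Y)$ be the graph on $N[Y]$ formed by the edges with an end in $Y$. A \emph{split of order $z$} is a partition $Y-Z=Y_1\cup Y_2$, where $|Z|\le z$ and $J(Y)-Z$ has no $Y_1$--$Y_2$ path. It satisfies $d(Y_1)+d(Y_2)\le d(Y)+2z$.

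\begin{claim}\label{split}
There is $C=C(\delta)\ge1$ such that for every $M$ there is $M'\ge M$ with the following property. Every $Y\subseteq D$ with $M'r\le|Y|=O(r)$ and $d(Y)\le|Y|/M'$ has a split of order $Cr$ with $|Y_1|,|Y_2|\ge Mr$.
\end{claim}

\begin{proof}
Assuming there is no such split, we build a dense minor. Put $J=J(Y)$, $a=\min\{c_1,\delta\}r/1000$ and $c_2=c_1/(3M_1)$. A \emph{hub} is a subgraph of $G[Y]$ as in Claim~\ref{local}(b). By averaging, some $a$ vertices of any hub span at least $c_2a^2$ edges.

Let $g=g(\delta)$ be large, $p=\lfloor c_2g^2/5\rfloor$ and $q=\eta/p$. Choose a random set $R\subseteq Y$ of $2ga$ vertices and random subsets $R_1,\dots,R_p\subseteq R$ of size $2a$. We may assume that $|R_i\cap R_j|\le3a/g$ for $i\ne j$, and that every vertex has at most $2\Delta r|R|/|Y|$ neighbors in $R$ in $G_0$. Independently place each vertex of $N[Y]$ in at most one of $V_1,\dots,V_p$, each with probability $q$. Put $U=\bigcup V_i$, and assume that the conclusions of Claims~\ref{sample} and~\ref{slack} hold.

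A \emph{funnel} for a hub $F$ is a set $\Phi\supseteq V(F)$ such that, whenever $|Z|<a$, at least $(M+C)r$ vertices of $Y$ are reachable from $F-Z$ in $J[\Phi]-Z$.

\emph{Step 1: there are disjoint funnels $\Phi_1,\dots,\Phi_p$ avoiding $U\cup R$.} Their sizes will be $O(r)$ independently of $M'$. Let $A$ consist of $R-U$ and the funnels found so far, and let $J'=J-U-A$. Take a hub $F$ in $J'$ and start with $\Phi=V(F)$. Repeatedly add to $\Phi$ a family of $2a$ disjoint $F$--$(Y-\Phi)$ paths of $J'$. After $\lceil(M+C)r/a\rceil$ repetitions we have a funnel. Its size is bounded as required, since $N(Y)$ is independent in $J$.

If this process fails, a set $Z$ of fewer than $2a$ vertices separates $F$ from $Y-\Phi$. Let $W$ be the set reachable from $F-Z$ in $J'-Z$, so $W\cap Y\subseteq\Phi$. Delete $W$ from $J'$, and start again with a hub avoiding all separators $Z$ found so far. Claim~\ref{local}(b) provides such a hub until $\beta|Y|/(10\Delta)$ vertices of $Y-U$ have been excluded.

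If every attempt fails, we obtain $n=\Omega(|Y|/r)$ disjoint sets $W$, with a constant independent of $M'$. Remove from each $W$ the vertices of $N(Y)$ and of all the separators. For large $M'$, this removes at most $d(Y)+2an\le3an$ vertices in total. So at least half of the resulting sets have at most $8a\le\theta$ neighbors outside $A\cup U$. Each contains its $F-Z$. This contradicts Claims~\ref{star}(b) and~\ref{slack}.

\emph{Step 2: there are $a$ disjoint paths from $R_i$ to the hub $F_i$ of $\Phi_i$ in $J[(V_i-R)\cup R_i\cup\Phi_i]$.} Otherwise let $Z$ be a separator with $|Z|<a$, and let $P'$ be the set reachable from $F_i-Z$ after deleting $Z$. Partition $V_i$ into $P=P'\cap V_i$, $Z'=(Z\cup R)\cap V_i$, and the rest $Q$. Apply Claim~\ref{sample} to $J$, with $N[Y]$ as its set of size $O(r)$.

Let $E$ be the set of vertices of $Y$ with more than $q\beta r/2$ neighbors in $Z'$ in $G_0$. Then $|E|\le2\Delta|Z'|/(q\beta)$. Every vertex of $Y-E$ lies in $P^*\cup Q^*$; those in $P'$ lie in $P^*$, and those in $Q$ lie in $Q^*$. Hence all $P^*$--$Q^*$ paths in $J-E$ have at most three vertices. By Menger's theorem, some $Cr$ vertices, including $E$, separate $P^*$ from $Q^*$ in $J$. Here $C$ depends only on $\delta$.

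The side containing $P^*$ has at least $Mr$ vertices of $Y$, by the funnel property. The vertices of $R_i-Z$ send at least $aq\beta r/2$ edges of $G_0$ into $V_i$, and none into $P$. Only $O(r^2/M')$ of these edges end in $N(Y)\cup Z'$, and each vertex receives $O(r/M')$ of them. So $|Q\cap Y|=\Omega(M'r)$, and the other side also has at least $Mr$ vertices. This is the split we assumed does not exist.

\emph{Step 3.} Continue the paths of Step~2 inside $F_i$ to $a$ vertices spanning at least $c_2a^2$ edges. Contract every path into its first vertex. We obtain a minor on $R$ with at least
\[pc_2a^2-\binom p2\frac{5a^2}{g^2}\ge\frac{pc_2a^2}{2}\]
edges. For large $g$ its average degree exceeds $20r$, a contradiction.
\end{proof}

\subsection{Finding a tube}
A \emph{tube} is a sequence of disjoint nonempty \emph{layers} $L_1,\dots,L_n\subseteq D$, of total size $O(r)$, with no edge between $L_i$ and $L_j$ when $|i-j|\ge2$. Layers other than $L_1,L_n$ are \emph{inner}. The \emph{margin} is the set of vertices outside the tube with a neighbor in an inner layer. The \emph{width} is the largest number of vertices in one layer that have a neighbor in the next. A \emph{stretch} is a union of consecutive layers. A path inside a stretch \emph{crosses} it if it joins its first and last layers. Put $w=4Cr$.

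\begin{claim}\label{tube}
There is $B=B(\delta)$ such that, for all constants $n,p$ and $\xi>0$, there is a tube with $n$ layers and margin of size at most $Br$ satisfying the following.
\begin{enumerate}[(T1)]
\item Its width is at most $w$, and every layer has at least $3w$ vertices.
\item Every vertex of an inner layer has at least $\theta/2$ neighbors in the tube.
\item For $2\le i\le n-2$, no $\theta/20$ vertices separate two vertices of $L_i\cup L_{i+1}$ within $L_{i-1}\cup\dots\cup L_{i+2}$.
\item There are a subset $A_0$ of the margin and a set $E$ with $|E|\le\xi r$ such that every edge from an inner layer to the margin meets $A_0\cup E$. Every vertex of $A_0$ has $p$ designated neighbors, its \emph{ports}, in each inner layer. All ports are distinct and lie outside $E$.
\end{enumerate}
\end{claim}

\begin{proof}
\emph{Obtaining (T1).} Given a large $M$, put $\lambda=4M'$. Inside a set from Claim~\ref{local}(a), take a minimal $Y$ with $|Y|\ge Mr$ and $|Y|\ge\lambda(d(Y)-3Cr)$. If $d(Y)>w$, then Claim~\ref{split} applies, and one part of the split satisfies both inequalities. So $d(Y)\le w$.

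Any sufficiently large set with $d(Y)\le w$ splits into two large parts, one of which again has at most $w$ neighbors. Taking $M$ large, we obtain a chain $Y^0\supset Y^1\supset\cdots$ of any prescribed length, with $d(Y^i)\le w$ and $|Y^{i-1}-Y^i|\ge4w$. By Ramsey's theorem, pass to a chain $Y^0,\dots,Y^n$ in which the numbers $|N(Y^i)\cap N(Y^j)|$, for $i<j$, differ by at most $r/n$.

The set $N(Y^0)\cap N(Y^n)$ lies in every $N(Y^i)$ and avoids $Y^0$. So at most $r$ vertices of $Y^0$ lie in two consecutive sets $N(Y^i)$. Deleting them from the sets $Y^{i-1}-Y^i$ gives a tube satisfying (T1), with margin of size at most $w+r$.

\emph{Obtaining (T2) and (T3).} Start with a much longer tube, with margin $A$. By Claim~\ref{star}, some long stretch of inner layers contains at most $\theta/2$ vertices as in (a), and no set $W$ with $|W|\ge\theta$ and $|N(W)-A|\le\theta$. Keep that stretch and delete those vertices. Then
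\begin{equation}\label{leak}
\text{every nonempty set within the inner layers has more than $\theta/2$ neighbors in the tube.}
\end{equation}
For sets of size below $\theta$, this holds because each remaining vertex has more than $87\theta$ neighbors outside $A$. In particular, (T2) holds.

Call a stretch \emph{thin} if $\theta/4$ vertices meet all paths crossing it. By~\eqref{leak}, the first and last thirds of the tube are not both thin. Keep one that is not; it has no thin stretch. Merge its layers in long consecutive groups.

Suppose (T3) fails for the merged layers, with a separator $Z$ dividing the rest of $L_{i-1}\cup\dots\cup L_{i+2}$ into sides $P,Q$. Call a side \emph{wide} in $L_j$ if it contains more than $\theta/20$ disjoint paths crossing the old stretch $L_j$. By~\eqref{leak}, each side is wide in $L_{i-1}$ or $L_{i+2}$. Since no stretch is thin, one side is wide in both. So both sides are wide in a common $L_j$.

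Intersect $P$ with the old layers of this $L_j$, and merge layers to restore their size. We get a long tube whose width is smaller by $\theta/20$ and whose margin has grown by at most $\theta$. This can happen at most $20w/\theta$ times. Hence we obtain arbitrarily long tubes satisfying (T1)--(T3), with margin of size at most $Br$. These properties survive taking stretches and merging layers.

\emph{Obtaining (T4).} Let $A$ be the margin of a very long such tube, and put $\xi_1=\xi/(3np)$. For a stretch $I$ of inner layers, let $\nu(I)$ be the size of a maximum matching between $A$ and $I$. Divide $I$ into $np$ equal stretches $I'$, and replace $I$ by one of them if $\nu(I')<\nu(I)-\xi_1r$. This stops within $B/\xi_1$ steps.

Let $A_1\cup E_1$ be a minimum cover of the edges between $A$ and $I$, with $A_1\subseteq A$ and $E_1\subseteq I$. Each $I'$ has $|E_1-I'|\le\xi_1r$, so $|E_1|\le2\xi_1r$. Also, all but $\xi_1r$ vertices of $A_1$ can be matched into $I'-E_1$. Let $A_0$ consist of the vertices matched into every $I'$, and let $E=E_1\cup(A_1-A_0)$. Merging the stretches $I'$ in groups of $p$ gives the tube.
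\end{proof}

\subsection{Knitting along the tube}
Fix any partition of $S$. We will knit it, which is the final contradiction.

Put $\mu=\eta^3\theta/40$ and $\kappa=\mu/100$. Choose a constant $\xi$ with $\xi r\le\kappa/100$, and let $\ell=\lceil1000r/\kappa\rceil$. Take a tube from Claim~\ref{tube} with $n=(5\lceil1/\xi\rceil+2)\ell$ and with $p$ so large that $nB(1-\eta)^p\le\xi/2$. Divide it into \emph{zones} of $\ell$ layers, and let $I$ be the union of all zones but the first and last.

Fix $s$ disjoint $S$--$(I-E)$ paths, and let $\Sigma$ be their set of last vertices. Choose five consecutive zones $I_1,\dots,I_5$ in $I$ containing at most $\xi r$ vertices of $\Sigma$. Let $U$ contain each vertex of these zones outside $\Sigma\cup E$ independently with probability $\eta$. Move from $A_0$ to $E$ every vertex that lacks a port in $U$ in some layer of these zones. With probability at least $1/2$ we have $|E|\le3\xi r$. Fix such an outcome for which Claims~\ref{sample} and~\ref{slack} also hold. We record two properties.
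\begin{enumerate}[(P1)]
\item For $3\le i\le n-3$, no $\mu$ vertices separate two vertices of $L_i\cup L_{i+1}$ within $L_{i-2}\cup\dots\cup L_{i+3}$ in $G-U$. The same holds in $G[U]$ if these layers lie in the five zones.
\item Suppose a stretch $I'$, extended by four layers on each side, lies in the five zones. Then any partition of at most $\kappa$ vertices of $(I'-U)\cup A_0$ can be knitted through vertices of $U$ in the extended stretch.
\end{enumerate}

For (P1), apply Claim~\ref{sample} to the six layers, prescribing the two separated vertices. For $G[U]$, first regard the at most $2\xi r$ vertices of $\Sigma\cup E$ in these layers as sampled, and add the kept ones to the separator. By (T2), the middle four layers lie in $P^*\cup Q^*$. So (T3) gives $\theta/20$ disjoint $P^*$--$Q^*$ paths of at most two vertices, contradicting (ii).

For (P2), choose distinct neighbors in $U$ of the given vertices, using ports and (T2). Take a layer of $I'$ together with its at most $w$ neighbors in the preceding layer. By (T1) and (T2), this graph has average degree at least $\theta/4$. Its part in $U$ has average degree at least $\eta\theta/5$, so it contains a $20\kappa$-connected subgraph. By (P1), the chosen neighbors have disjoint paths in $U$ to that subgraph, where Lemma~\ref{dense} applies.

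Put $a=|A_0|$. One of $I_2,I_4$, say $I^*$, is crossed by at least $(s-a)/2+\theta$ disjoint paths of $G-U$. Otherwise two separators, together with $A_0\cup E$, enclose a nonempty set with at most $s+2\theta+|E|$ neighbors outside $U$, contrary to Claim~\ref{slack}. Let $L^*$ be a middle layer of $I^*$ and $T=(L^*-U)\cup A_0$.

\begin{claim}\label{fan}
There are $s$ disjoint $S$--$T$ paths in $G-U$.
\end{claim}

\begin{proof}
Suppose $Z$ separates $S$ from $T$ in $G-U$, with $|Z|<s$. Let $Q$ be the set reachable from $S$ in $G-U-Z$, and let $P$ be the rest of $G-U-Z$. One of the paths to $\Sigma$ avoids $Z$, so $Q$ contains a vertex of $I-E$. Consider its component among the vertices of $Q-E$ in the tube. If this component stayed in the inner layers, its neighbors outside $U$ would lie in $Z\cup E$, contrary to Claim~\ref{slack}. So it crosses the first or last zone. Some four consecutive layers there contain at most $\mu$ vertices of $Z$. By (T3), $Q$ contains all but $\mu$ vertices of a layer.

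Apply Claim~\ref{sample} with $J=G$, $S_0=S$, and $R$ the tube together with its margin. Every vertex of an inner layer has at least $\delta r/2$ neighbors outside $U\cup Z$, and so lies in $P^*\cup Q^*$. Hence a set $Z^*$ of at most $s+\delta r$ vertices separates $P^*$ from $Q^*$ in $G$. The set reachable from $P^*-Z^*$ in $G-Z^*$ lies in $X$, meets $L^*$, and misses more than $2r$ vertices of $D$. This contradicts Claim~\ref{deep}.
\end{proof}

Take these paths. Assign each of their $a'$ ends in $A_0$ to the part of its terminal. Call a path \emph{exceptional} if it meets $E$. Truncate every path at its first vertex in $I^*\cup A_0$. By (T4), a nonexceptional truncated path ending in $I^*$ has a final segment inside the tube that starts in $L_1$ or $L_n$. Call it \emph{left} or \emph{right} accordingly. It crosses $I_1$ or $I_5$, and ends in the first or last layer of $I^*$.

At most $(s-a')/2$ parts have both left and right paths but no assigned vertex. Assign the other $a-a'$ vertices of $A_0$ to such parts, one each, as far as possible. If $j>0$ parts remain, then $j\le(s-a)/2$. Choose a left and a right \emph{representative} path for each of these $j$ parts. Before truncation, these paths ended in $L^*$.

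Let $H$ consist of $G[I^*-U]$ and the discarded segments of the representatives, with the ends of all other truncated paths deleted. We claim that $H$ has $j$ disjoint paths between the ends of the left and right representatives. Suppose $Z$ separates these ends, with $|Z|<j$. Let $Z'$ consist of $Z$ and the ends of the exceptional paths. In each half of $I^*$, away from its extreme layers, choose six consecutive layers with at most $\mu$ vertices of $Z'$. By (P1), the surviving vertices of their middle two layers lie in one component of $H-Z$. Some path crossing $I^*$ avoids $U\cup Z'$, so the two components coincide. Some left and some right discarded segment avoid $Z$, and each crosses one half of $I^*$. Both therefore meet that component, a contradiction.

We finish with (P2), applied in disjoint groups of ten layers away from the ends of $I_1$ and $I_5$. In $I_5$, connect the right paths and assigned vertices of each part. In the first half of $I_1$, do the same for the left paths and assigned vertices. On each side at most $3s$ connections are needed, and each group provides $\kappa/2$ of them. On a left representative, use the first vertex of its final segment in the layer concerned.

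The $j$ paths in $H$ may pair the representatives incorrectly. We correct this in the second half of $I_1$. For up to $\kappa/2$ left representatives, delete the first edge of the final segment that goes from a given layer to the next. By (P2), we can reconnect these ends in any permutation. Each group of layers thus performs $\kappa/4$ transpositions, and at most $j$ are needed. Our choice of $\ell$ provides enough groups.

Now the nonexceptional terminals and assigned vertices of each part lie in a connected set meeting $I^*\cup A_0$. One application of (P2) to $I^*$, involving at most $2|E|\le\kappa$ vertices, attaches the exceptional paths. So $(G,S)$ is knitted, and Theorem~\ref{large} is proved.\hfill$\square$

\section{Concluding Remarks}

Conjecture~\ref{conj} remains open for $k\ge9$. The factor $4/5$ arises only from the term $j/2$ in~\eqref{count}. There, terminals from two different blocks may receive the same color, which frees one color while creating a demand for two. Theorem~\ref{large} has no such loss. Thus $h(k)=(1+o(1))k$ would follow if $5s/4$ could be replaced by $s$ in Theorem~\ref{small}, a statement about sets of $O(k)$ vertices. We have not tried to control the $o(1)$ term, and the proof requires $k$ to be very large.

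\appendix
\section{Proof of Claim~\ref{star}}\label{app:star}

A \emph{cell} consists of a set $W\subseteq X-A$, a \emph{core} $W^\circ\subseteq W$, a set $T\subseteq A$ with $|T|\ge s+12\theta$, and two matchings. One gives every vertex of $W-W^\circ$ a \emph{mate} in $W^\circ$. The other gives some vertices of $T$ a \emph{port} in $W^\circ$.

The cell has \emph{capacity} $\kappa$ if the following holds. Take $E\subseteq W^\circ$ and at most $\kappa$ pairs from $E\cup T$ that cover $E$ and involve no vertex whose port is in $E$. Then the components of the graph of pairs can be knitted through $W$, avoiding the vertices whose mates are in $E$.

\emph{Constructing cells.} A vertex as in (a) is a cell of capacity $1$, with no ports. We will show that disjoint cells of equal capacity $\kappa\le\theta/1000$ have total capacity $O(r)$. This proves (a).

To deduce (b), suppose there are many sets $W$ as described there. By (a), most contain at most $\min\{\theta,r/(2B)\}$ vertices as in (a). Delete those vertices from such a set $W$. Then $G[W]$ has minimum degree at least $35\theta$. Let $W^\circ$ be a minimal nonempty subset with at most $2\theta$ neighbors in $W$, and replace $W$ by $W\cap N[W^\circ]$. Now $G[W^\circ]$ has minimum degree at least $33\theta$, and every nonempty subset of $W^\circ$ has at least $s+46\theta$ neighbors in $W^\circ\cup A$.

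No $\theta$ vertices separate two core vertices in $G[W]$. Otherwise one side contains at most $\theta$ vertices of $W-W^\circ$, and its core vertices contradict minimality. Mates exist by Hall's theorem: deleting the core neighbors of a violating set would again contradict minimality.

Put $\kappa=\lfloor\theta^2/(Br)\rfloor$. Let $T_1$ be the set of vertices of $A$ with at least $10\kappa$ neighbors in the core. Define ports by a maximum matching between $A-T_1$ and the core, and let $T$ consist of $T_1$ and the matched vertices of $A$. Take a minimum cover of the edges between $A-T_1$ and the core. If it misses a core vertex, considering the uncovered core vertices gives $|T|\ge s+46\theta$. Otherwise the whole core is matched. Some core vertex has at most $10\kappa Br/(33\theta)\le\theta$ neighbors in $A-T_1$, so $|T|\ge s+45\theta$.

Given $E$ and the pairs, represent their vertices by distinct core vertices, using ports where defined. Route these disjointly to a $40\kappa$-connected subgraph of the core, avoiding the at most $2\kappa$ forbidden vertices. Lemma~\ref{dense} then shows that the cell has capacity $\kappa$. So (b) also follows from the bound on total capacity.

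\emph{Making the cells uniform.} The \emph{weight} of a family of cells is its total capacity divided by $r$. Put $b=\lceil100B/\delta\rceil+1$, and choose rapidly increasing constants $10=m_0,m_1,\dots,m_{b+1}$. Suppose we have a family of weight at least $m_{b+1}$. We will knit an arbitrary partition of $S$.

For $i=b,b-1,\dots$, do the following. Repeatedly delete from $A$, and from all sets $T$, any vertex for which the cells containing it in $T$ have weight less than $m_i$. Discard any cell that loses more than $\theta/b$ vertices in this stage. The discarded weight is at most $Brm_ib/\theta<m_{i+1}$, so some cells remain. Call two vertices \emph{close} if the cells containing both in $T$ have weight at least $m_{i-1}$. Stop if every vertex of $A$ is close to all but $\theta$ others. Otherwise keep only the cells containing one offending vertex in $T$. The next stage then deletes more than $\theta$ vertices. So we stop at some $i\ge1$, with every $|T|\ge s+11\theta$.

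\emph{Routing the terminals.} Initially every cell is \emph{live}. We maintain disjoint paths from $S$ to the union of $A$ and the live cores. They may use a non-core vertex of a live cell only if its mate is an end of a path.

While there are fewer than $s$ paths, enlarge the target set by the non-core vertices of live cells whose mates are not ends. The augmenting-path form of Menger's theorem gives one more path and keeps all old ends. If the new end is a non-core vertex, extend its path to the mate. Then apply two rules.
\begin{itemize}
\item If a live cell contains $\kappa$ ends, extend those paths through the cell to distinct unused vertices of $T$ whose ports are not ends. The cell is no longer live.
\item If the ports of a vertex of $A$ have been ends in $r/\theta$ cells, delete it from $A$ and from all sets $T$. Discard any path ending there.
\end{itemize}
After $t$ augmentations, the second rule has been used at most $t\theta/r$ times. So we reach $s$ paths within $2r$ augmentations, and $|T|\ge s+9\theta$ throughout. Pair each end in a live cell with a different unused vertex of its $T$ whose port is not an end. The terminals now correspond to a set $S'$ of $s$ vertices of $A$.

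\emph{Connecting the parts.} For each part of $S'$, let $c$ be its number of components in the closeness graph, and put $j=\sum\lfloor c/2\rfloor$. There are $j$ disjoint pairs that are not close. Since $m_i$ is much larger than $m_{i-1}$, some set $T$ contains at most $\theta$ of these pairs. Hence $|A|\ge s+j+8\theta$. We can therefore greedily add $\lfloor c/2\rfloor$ new vertices of $A$ to each part, each joining up to three components, until every part is connected in the closeness graph.

Take a spanning tree of each part; together they have at most $2s$ edges. Assign each edge to a live cell that contains both its ends in $T$, has spare capacity, and in which neither port is an end of a path. This is possible greedily, because the cells excluded for these three reasons have weight at most $2$, $3$ and $1$, whereas $m_{i-1}\ge10$. The capacity property now knits the partition, a contradiction.\hfill$\square$

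\section{Proof of Claim~\ref{local}}\label{app:sep}

\begin{claim}\label{sep}
For every $\sigma>0$ and all sufficiently large $\nu$, every subgraph $J\subseteq G$ on $n=\nu r$ vertices has a set $Z$ with $|Z|\le n\nu^{-1/10}$ such that each component of $J-Z$ contains at most $\sigma rn$ edges of $G_0$.
\end{claim}

\begin{proof}
Plotkin, Rao and Smith~\cite{PRS} proved that $n$-vertex graphs with no $K_t$-minor have balanced separators of size $O(t\sqrt{n\log n})$. If $\nu\ge r^{3/2}$, boundedly many applications with $t=20r+1$ leave components of at most $\sigma n/\Delta$ vertices, as required. So assume $\nu<r^{3/2}$, put $J_0=J\cap G_0$, and suppose there is no such $Z$.

For any set $W$ of at most $n\nu^{-1/10}/2$ vertices, $J-W$ has a connected subgraph of radius at most $\nu^{1/5}$ with more than $\sigma rn$ edges of $J_0$. To see this, repeatedly take a vertex of degree at least $\sigma r$ in what remains of $J_0-W$. Grow a ball around it in what remains of $J-W$, starting at radius one, until the next sphere is at most $\nu^{-1/10}/2$ times as large as the ball. The radius is $O(\nu^{1/10}\log\nu)$. Remove the ball and the sphere. If no ball had enough edges, $W$ and the spheres would form a suitable $Z$.

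Let $t=\lceil c'r\rceil$ and $q=\lceil c\sqrt\nu\rceil$, with $c$ small and then $c'$ large. For $i=1,\dots,t$, take such a ball $\Gamma_i$ avoiding $B_1,\dots,B_{i-1}$. Draw $q$ independent uniform vertices of $J$, and keep those in $\Gamma_i$. Let $B_i$ consist of the center of $\Gamma_i$ and shortest paths in $\Gamma_i$ to the kept vertices. The total size is $O(r\nu^{7/10})$, so the process can always continue.

A \emph{contact} is a pair of kept draws from different steps that are adjacent in $J_0$. By convexity,
\[\sum_{i<j}|E(J_0[\Gamma_i\cap\Gamma_j])|\ge\frac{\sigma^2t^2rn}{2\Delta}.\]
For a vertex $y$, the number of kept draws before step $j$ adjacent to $y$ in $J_0$ differs from $(q/n)\sum_{i<j}|N_{J_0}(y)\cap\Gamma_i|$ by a martingale of variance at most $tq\Delta/\nu$. Put $x=q^2/\nu$. The expected number of contacts is thus at least
\[\frac{x\sigma^2t^2}{2\Delta}-tq\sqrt{tq\Delta/\nu}=\frac{x\sigma^2t^2}{2\Delta}-o(t^2).\]
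The expected number of pairs of contacts between the same two steps is at most $x^2\Delta^2t^2$. As $c^2\le x\le4c^2$, some outcome has at least $c^2\sigma^2t^2/(5\Delta)$ adjacent pairs $B_i,B_j$. For large $c'$ this is a minor of average degree at least $20r$, a contradiction.
\end{proof}

To prove Claim~\ref{local}(a), put $f(x)=r(x/r)^{19/20}$. Take a smallest $Y\subseteq D$ with $|Y|\ge\lambda^{20}r$ and $d(Y)\le f(|Y|)$; the set $D$ itself qualifies. Suppose $|Y|/r$ exceeds a large constant. Apply Claim~\ref{sep} to $G[N[Y]]$ with $\sigma=\beta/100$. By Claim~\ref{degree}, each component contains at most $|Y|/10$ vertices of $Y$. So $Z$ gives a split with $|Y|/3\le|Y_i|\le2|Y|/3$, and
\[f(|Y_1|)+f(|Y_2|)\ge(3/2)^{1/20}\Bigl(1-\frac{|Z|}{|Y|}\Bigr)f(|Y|)\ge f(|Y|)+2|Z|\ge d(Y_1)+d(Y_2).\]
One of the parts contradicts minimality. Hence $|Y|=O(r)$, and $d(Y)\le|Y|/\lambda$.

To prove (b), put $g(\nu)=\max\{1/2,1-\nu^{-1/20}\}$. Inside the given graph, take a smallest subgraph, say on $n=\nu r$ vertices, with average degree at least $\beta rg(\nu)/5$. If $\nu$ is large, Claim~\ref{sep} with $\sigma=\beta/100$ leaves a component of average degree at least
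\[\beta rg(\nu)/5-2\Delta r\nu^{-1/10}\ge\beta rg(\nu/2)/5.\]
It has at most $\sigma rn$ edges, hence at most $n/2$ vertices, contrary to minimality. So $\nu$ is bounded, and Mader's theorem gives the result with $c_1=\beta/50$.\hfill$\square$

\end{document}
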